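\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{R}^{n}_{+}}
\newcommand{\Hc}{\overline{\mathbb{R}^{n}_{+}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Higher order Lane-Emden equations with Navier-Neumann conditions]{Liouville type theorems, a priori estimates and their failure for subcritical higher order Lane-Emden equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\begin{equation*}
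(-\Delta)^{m}u=u^{p},\qquad 1\leq m<\frac n2,\quad 1<p<\frac{n+2m}{n-2m},
\end{equation*}
with Neumann conditions on the first $k$ of the functions $u,\Delta u,\dots,\Delta^{m-1}u$ and Dirichlet conditions on the others. The choice $k=0$ is the Navier problem, and the maximum principle holds for every $k$. We prove that the half-space Liouville theorem is true in the whole subcritical range if and only if $k\leq\frac m2$ or $k=m$ (Theorems \ref{ThmL} and \ref{ThmE}). For $\frac m2<k<m$, bounded positive solutions exist for every subcritical $p$ close to the Sobolev exponent. The same condition on $k$ decides whether a priori estimates hold in bounded domains (Theorems \ref{ThmA} and \ref{ThmF}). Thus the Gidas-Spruck estimate can fail from order six on, even in a ball.
\end{abstract}
\maketitle
{\small {\bf Keywords:} Higher order Lane-Emden equations; Liouville theorems; A priori estimates; Navier and Neumann conditions; Method of moving spheres; Blowing-up analysis.}

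\section{Introduction}

Let $1\leq m<\frac n2$ and $\N\subset\{0,1,\dots,m-1\}$. The first object of this paper is the half-space problem
\begin{equation}\label{PDE}
\begin{cases}
(-\Delta)^{m}u=u^{p},\quad u\geq0 & \text{in }\Hp,\\
\partial_{x_n}(-\Delta)^{i}u=0\quad (i\in\N) & \text{on }\partial\Hp,\\
(-\Delta)^{i}u=0\quad (0\leq i<m,\ i\notin\N) & \text{on }\partial\Hp,
\end{cases}
\end{equation}
where $u\in C^{2m}(\Hc)$ and $1<p<p_c:=\frac{n+2m}{n-2m}$. It is a cooperative system of $m$ Poisson equations, each with its own Dirichlet or Neumann condition. For $\N=\emptyset$ it is the Navier problem.

Gidas and Spruck \cite{GS,GS1} showed for $m=1$ that subcritical problems have no positive solutions in $\R^n$ or $\Hp$, and that this yields a priori estimates in bounded domains. Their scheme has since been carried out in every order. The Liouville theorem in $\R^n$ is due to Lin \cite{Lin} for $m=2$ and to Wei and Xu \cite{WX} in general. By reflection it also covers the case of Neumann conditions on all components. Reichel and Weth \cite{RW,RW2} treated the clamped conditions $u=\partial_{x_n}u=\dots=\partial_{x_n}^{m-1}u=0$. For Navier conditions we refer to Sirakov \cite{Si}, Chen, Fang and Li \cite{CFL}, Dai, Peng and Qin \cite{DPQ}, and Dai and Qin \cite{DQ}. In all these cases the estimates hold throughout the range $1<p<p_c$.

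The recent proofs of the Lane-Emden conjecture \cite{O} and of its fractional and polyharmonic versions \cite{MW,Le} confirm the role of the Sobolev threshold for systems in $\R^n$. On the lattice $\mathbb{Z}^d$, on the other hand, Garay and Novoa \cite{GN} have found subcritical solutions.

One may therefore ask whether, for the operator $(-\Delta)^m$ itself, subcritical growth always gives a priori estimates, at least for boundary conditions that obey the maximum principle. We show that it does not. We also find exactly where the failure occurs in the two families that join the Navier and the Neumann problems,
\begin{equation*}
\N_k:=\{0,\dots,k-1\},\qquad \N_k^{*}:=\{m-k,\dots,m-1\},\qquad 0\leq k\leq m.
\end{equation*}
The conditions given by $\N_k$ and $\N_k^*$ are adjoint to each other, and $\N_m=\N_m^*$.

Our Liouville theorem is the following.

\begin{thm}\label{ThmL}
Assume $1\leq m<\frac n2$ and $1<p<p_c$. If
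\begin{equation}\label{good}
\N=\N_k\ \text{ with }0\leq k\leq\frac m2,\qquad\text{or}\qquad \N=\N_k^{*}\ \text{ with }0\leq k\leq m,
\end{equation}
then $u\equiv0$ is the only solution of \eqref{PDE}.
\end{thm}

The main result of the paper says that the conclusion is false for all the remaining $\N_k$.

\begin{thm}\label{ThmE}
Assume $n>2m$ and $\N=\N_k$ with $\frac m2<k<m$. There is $p_*=p_*(n,m,k)<p_c$ such that, for every $p\in(p_*,p_c)$, problem \eqref{PDE} has a solution $u=u(|x'|,x_n)$ with
\begin{equation*}
0<u(x)\leq C(1+|x|)^{-\frac{2m}{p-1}}\quad\text{in }\Hc,\qquad (-\Delta)^iu>0\quad\text{in }\Hp\quad(1\leq i\leq m).
\end{equation*}
\end{thm}

For $m\leq2$ every set $\N$ appears in \eqref{good}, while for $m\geq3$ we may take $k=m-1$ in Theorem \ref{ThmE}. This gives a sharp statement in terms of the order.

\begin{cor}
Let $n>2m$. The Liouville theorem for \eqref{PDE} holds for all $\N$ and all $1<p<p_c$ if and only if $m\leq2$.
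\end{cor}

\begin{rem}
The simplest case of Theorem \ref{ThmE} is the system
\begin{equation*}
-\Delta u=v,\quad-\Delta v=w,\quad-\Delta w=u^p\quad\text{in }\Hp,\qquad \partial_{x_n}u=\partial_{x_n}v=w=0\quad\text{on }\partial\Hp,
\end{equation*}
with $n\geq7$. It has bounded positive solutions for an interval of exponents below $\frac{n+6}{n-6}$. If the Neumann condition on $v$ is replaced by $v=0$, it has none for any subcritical exponent. To our knowledge, these are the first subcritical solutions of $(-\Delta)^mu=u^p$ in a half-space under homogeneous elliptic boundary conditions.
\end{rem}

Next, let $\Omega\subset\R^n$ be a bounded smooth domain with outer normal $\mathbf n$, and consider
\begin{equation}\label{BVP}
\begin{cases}
(1-\Delta)^{m}u=u^{p}+h(x),\quad u\geq0 & \text{in }\Omega,\\
\partial_{\mathbf n}(1-\Delta)^{i}u=0\quad (i\in\N) & \text{on }\partial\Omega,\\
(1-\Delta)^{i}u=0\quad (0\leq i<m,\ i\notin\N) & \text{on }\partial\Omega,
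\end{cases}
\end{equation}
with $u\in C^{2m}(\overline\Omega)$. The zero order term makes the Neumann factors invertible. Theorem \ref{ThmL} leads to a priori estimates and existence.

\begin{thm}\label{ThmA}
Assume $1\leq m<\frac n2$, $1<p<p_c$ and \eqref{good}. If $\|h\|_{L^\infty(\Omega)}\leq A$, then every solution of \eqref{BVP} satisfies
\begin{equation*}
\|u\|_{L^\infty(\Omega)}\leq C(n,m,p,A,\Omega).
\end{equation*}
Moreover, \eqref{BVP} with $h=0$ has a positive solution.
\end{thm}

In the remaining cases the estimate fails in a ball, with a fixed profile for $h$.

\begin{thm}\label{ThmF}
Let $n$, $m$, $\N$ and $p$ be as in Theorem \ref{ThmE}, and let $\Omega$ be a ball of radius one. There are $0\leq\phi\in C_c^\infty(\Omega)$, a bounded sequence $t_j\geq0$, and positive solutions $u_j$ of \eqref{BVP} with $h=t_j\phi$ such that
\begin{equation*}
\|u_j\|_{L^\infty(\Omega)}\to+\infty.
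\end{equation*}
\end{thm}

\begin{rem}
The number $p_*$ comes from a compactness argument, and we do not determine its optimal value. For $m\geq3$ we also leave open the sets $\N$ in which the type of the condition changes more than once.
\end{rem}

The proofs rest on an explicit formula for the Green function (Lemma \ref{Green}), from which we read off two signs. First, for $0<k<m$ the Green function is not invariant under the Kelvin transform, and the defect acts like a supercritical exponent. Second, the boundary attracts a concentrated solution when $k>\frac m2$. The first sign rules out fast decaying solutions at $p=p_c$. The second prevents fast decaying solutions from concentrating in the interior as $p\uparrow p_c$. Together they show that there are no such solutions for $p$ slightly below $p_c$. A branch of solutions created by a small-scale source near $\partial\Omega$ then cannot spread into $\Omega$, so it has to blow up.

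In Section 2 we derive the formula and prove Theorem \ref{ThmL}. We use a version of the method of moving planes in integral forms \cite{CLO} and of the method of scaling spheres \cite{DQ}, adapted to non-symmetric kernels, and a Rellich identity \cite{M} with a feedback estimate in the spirit of \cite{S}. Section 3 contains the proofs of Theorems \ref{ThmE} and \ref{ThmF}. Section 4 contains the proof of Theorem \ref{ThmA}.

\section{Proof of Theorem \ref{ThmL}}

Throughout the paper we write $x=(x',x_n)$, $\bar x=(x',-x_n)$, $B_r^+=B_r(0)\cap\Hp$ and
\begin{equation*}
\nu:=\frac{n-2m}{2},\qquad\alpha:=\frac{2m}{p-1}.
\end{equation*}
Thus $\alpha p=\alpha+2m$, and $p<p_c$ means $\alpha>\nu$. The fundamental solution of $(-\Delta)^m$ is $\Gamma(x)=c_{n,m}|x|^{-2\nu}$.

The boundary conditions in \eqref{PDE} and \eqref{BVP} satisfy the complementing condition, as one sees by solving for the components one at a time. So the local $L^q$ and Schauder estimates of \cite{ADN} apply. We also use two known results.

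\smallskip
\noindent\emph{The theorem of Wei and Xu} \cite{WX}. For $1<p<p_c$, the only nonnegative solution of $(-\Delta)^mu=u^p$ in $\R^n$ is zero. For $p=p_c$, every positive solution has the form $c\big(\lambda/(\lambda^2+|x-x_0|^2)\big)^{\nu}$.

\smallskip
\noindent\emph{The doubling lemma} \cite[Lemma 5.1]{PQS}. Let $F\subset\Sigma\subset\R^n$ be closed sets, and let $M\geq0$ be locally bounded on $\Sigma\setminus F$. Suppose $M(y)>0$ and $M(y)\dist(y,F)>2j$. Then there is $x$ with $M(x)\geq M(y)$, $M(x)\dist(x,F)>2j$, and $M\leq2M(x)$ on $\Sigma\cap B_{j/M(x)}(x)$.

\smallskip
By \emph{blowing up} we mean applying this lemma to $M=u^{1/\alpha}$ and letting $j\to\infty$ in $\mu^{\alpha}u(x+\mu\,\cdot)$, where $\mu=1/M(x)$. The limit is a nontrivial bounded solution in $\R^n$ or in a half-space. With $F=\emptyset$, this shows that it suffices to prove Theorem \ref{ThmL} for bounded solutions. With $F=\partial\Hp$, it gives the known estimate (see \cite{PQS,LWZ})
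\begin{equation}\label{interior}
u(x)\leq Cx_n^{-\alpha}\qquad\text{for solutions of \eqref{PDE} with }1<p<p_c.
\end{equation}

\subsection{Super poly-harmonic properties and the integral equation}
Let $G_N$ and $G_D$ be the Green operators of $-\Delta$ in $\Hp$ with Neumann and Dirichlet conditions. Put $G_i=G_N$ for $i\in\N$ and $G_i=G_D$ otherwise, and write $u_i=(-\Delta)^iu$.

\begin{lem}\label{repr}
Let $p>1$, and let $u$ be a bounded solution of \eqref{PDE}. Then $u_i=G_iu_{i+1}\geq0$ for $0\leq i<m$. Likewise, a bounded nonnegative solution in $\R^n$ satisfies $u=\Gamma*u^p$.
\end{lem}
\begin{proof}
By elliptic estimates, $u_i$ and $\nabla u_i$ are bounded for $i<m$. We use downward induction, starting from $u_m=u^p\geq0$. Suppose $u_{i+1}\geq0$.

If $i\notin\N$, then $u_i$ is bounded, superharmonic and zero on the boundary. Hence $u_i=G_Du_{i+1}$.

If $i\in\N$, the even extension of $u_i$ is bounded and superharmonic in $\R^n$. By the Riesz decomposition, $u_i=G_Nu_{i+1}+c_i$, where $c_i$ is the limit of the means of $u_i$ over $B_R^+$ as $R\to\infty$. For $i\geq1$ these means are $O(1/R)$, because $u_i=-\Delta u_{i-1}$. So $c_i=0$. Finally $c_0\geq0$, and $c_0>0$ would make $G_{m-1}u^p$ infinite.

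The proof in $\R^n$ is the same.
\end{proof}

Fix $k$, and let $G(x,y)$ be the kernel of $G_N^kG_D^{m-k}$. A bounded solution for $\N=\N_k$ satisfies
\begin{equation}\label{IE}
u(x)=\int_{\Hp}G(x,y)u^p(y)\,dy.
\end{equation}
For $\N=\N_k^*$ the same holds with $G(y,x)$ in place of $G(x,y)$.

\subsection{The Green function}
Let $H(x,y):=G(x,y)-\Gamma(x-y)$. For $\tau\in\R$ and $\theta,\theta'$ in the open upper hemisphere $S_+$, put
\begin{equation*}
\G(\tau,\theta,\theta'):=G(e^{\tau/2}\theta,e^{-\tau/2}\theta').
\end{equation*}
By homogeneity, $G(x,y)=(|x||y|)^{-\nu}\G\big(\log\frac{|x|}{|y|},\frac{x}{|x|},\frac y{|y|}\big)$.

\begin{lem}\label{Green}
Let $0\leq k\leq m$.

\emph{(a)} We have $0<G(x,y)\leq2\Gamma(x-y)$. For $\tau>0$, the function $\G$ is strictly decreasing in $\tau$, and
\begin{equation}\label{drift}
\G(\tau,\theta,\theta')\leq\G(-\tau,\theta,\theta').
\end{equation}
The inequality \eqref{drift} is strict if $0<k<m$.

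\emph{(b)} If $0<k<m$, then
\begin{equation}\label{bounds}
C^{-1}G(x,y)\leq\frac{y_n}{(y_n+|x-y|)\,|x-y|^{2\nu}}\leq CG(x,y),\qquad|\nabla_xG(x,y)|\leq\frac{CG(x,y)}{|x-y|}.
\end{equation}

\emph{(c)} If $\frac m2<k<m$, then $H$ and $\nabla_xH$ are continuous on $\Hp\times\Hp$, and $\partial_{x_n}H(x,y)<0$ at $x=y$.
\end{lem}
\begin{proof}
Let $g_t$ be the heat kernel of $\R^n$, and suppose first that $0<k<m$. We have $G_N^k=\frac1{(k-1)!}\int_0^\infty a^{k-1}e^{a\Delta_N}da$, and similarly for $G_D^{m-k}$. To compute $e^{a\Delta_N}e^{b\Delta_D}$, put $t=a+b$ and use the identity
\begin{equation*}
g_a(x-z)g_b(z-y)=g_t(x-y)\,g_{ab/t}\Big(z-\frac{bx+ay}{t}\Big).
\end{equation*}
Integrating over $z\in\Hp$ gives
\begin{multline*}
\int_{\Hp}\big[g_a(x-z)+g_a(\bar x-z)\big]\big[g_b(z-y)-g_b(z-\bar y)\big]dz\\
=g_t(x-y)\erf\Big(\frac{ay_n+bx_n}{2\sqrt{abt}}\Big)+g_t(x-\bar y)\erf\Big(\frac{ay_n-bx_n}{2\sqrt{abt}}\Big).
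\end{multline*}
With $a=st$ we obtain
\begin{equation}\label{formula}
G(x,y)=\frac1{(m-1)!}\int_0^\infty\!\!\int_0^1t^{m-1}g_t(x-y)\,Q(\varrho,\omega)\,\beta(s)\,ds\,dt.
\end{equation}
Here $\beta$ is the probability density proportional to $s^{k-1}(1-s)^{m-k-1}$, and
\begin{gather*}
Q(\varrho,\omega)=\erf(\varrho\cosh\omega)+e^{-\varrho^2}\erf(\varrho\sinh\omega),\\
\varrho=\sqrt{\frac{x_ny_n}{t}},\qquad\omega=\frac12\log\frac{s\,y_n}{(1-s)\,x_n}.
\end{gather*}
Differentiation gives
\begin{equation}\label{Qder}
\partial_\omega Q=\frac{2}{\sqrt\pi}\,\varrho\, e^{\omega}e^{-\varrho^2\cosh^2\omega}>0,\qquad\partial_{x_n}Q=-\frac{y_n}{t}\,e^{-\varrho^2}\erf(\varrho\sinh\omega).
\end{equation}
In particular $|Q-1|<e^{-\varrho^2}$. Formula \eqref{formula} with $Q=1$ gives $\Gamma(x-y)$. With $Q=1-e^{-\varrho^2}$ and $Q=1+e^{-\varrho^2}$ it gives $G$ for $k=0$ and $k=m$, respectively.

(a) The first claim follows from $0<Q<2$. For $x=e^{\tau/2}\theta$ and $y=e^{-\tau/2}\theta'$ we have $|x-y|^2=2\cosh\tau-2\theta\cdot\theta'$. Also $\varrho$ does not depend on $\tau$, and $\omega=\omega|_{\tau=0}-\tau/2$. So $g_t(x-y)$ is even in $\tau$ and strictly decreasing in $|\tau|$. The factor $Q$ is strictly decreasing in $\tau$ if $0<k<m$, and constant otherwise. This proves (a).

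(b) Put $X=\varrho\cosh\omega$ and $Y=\varrho\sinh\omega$. Then $X\geq|Y|$ and $X+Y=y_n\sqrt{s/((1-s)t)}$. We have
\begin{equation*}
Q\leq\min\{2,\ 2(X+Y)+\varrho^2\}.
\end{equation*}
Inserting this into \eqref{formula} gives the upper bound for $G$, since $x_n\leq2|x-y|$ when $y_n\leq|x-y|$.

For the lower bound, restrict \eqref{formula} to $\frac12\leq s\leq\frac34$ and $|x-y|^2\leq t\leq2|x-y|^2$. If $y_n\geq2|x-y|$, then $Q\geq1-e^{-1}$. Otherwise $X\leq C$, and
\begin{equation*}
Q\geq\erf X-\erf(\max\{-Y,0\})\geq c(X+Y)\geq\frac{c\,y_n}{|x-y|}.
\end{equation*}

For the gradient we use $|\nabla g_t|\leq Ct^{-1/2}g_{2t}$ and argue as in the upper bound. The term containing $\partial_{x_n}Q$ is at most $Cy_n|x-\bar y|^{-2\nu-2}$, by \eqref{Qder} and $g_t(x-y)e^{-\varrho^2}=g_t(x-\bar y)$.

(c) The function $H$ is given by \eqref{formula} with $Q-1$ in place of $Q$. The continuity follows by dominated convergence, thanks to the factor $e^{-\varrho^2}$. At $x=y$ we have $\nabla g_t(0)=0$ and $\omega=\frac12\log\frac s{1-s}$. So $\partial_{x_n}H$ is the integral in $t$ of a positive function times
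\begin{equation*}
-\int_0^1\erf(\varrho\sinh\omega)\beta(s)\,ds=-\int_{1/2}^1\erf(\varrho\sinh\omega)\big[\beta(s)-\beta(1-s)\big]ds.
\end{equation*}
This is negative when $k>m-k$.
\end{proof}

\subsection{Monotonicity along rays}
For a kernel that is not even in $\tau$, the reflection about one sphere cannot be studied on its own. The next proof compares all spheres at once.

\begin{lem}\label{mono}
Let $p>1$ and $a\geq0$, and assume $a>0$ or $0<k<m$. Let $\psi\in C(\R\times\overline{S_+})$ be positive on $\R\times S_+$, tend to zero uniformly as $t\to+\infty$, and satisfy
\begin{equation*}
\psi(t,\theta)=\int_\R\int_{S_+}\G(t-s,\theta,\theta')\,e^{-as}\psi^p(s,\theta')\,d\theta'ds.
\end{equation*}
Then $\psi$ is nonincreasing in $t$. The same holds if $\theta$ and $\theta'$ are exchanged in $\G$.
\end{lem}
\begin{proof}
We use only Lemma \ref{Green}(a), and we omit the angular variables from the notation. Let $f(s)=e^{-as}\psi^p(s)$, and for $t>0$ put $d_\lambda(t)=\psi(\lambda-t)-\psi(\lambda+t)$. Splitting the integrals at $\lambda$ and changing variables gives
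\begin{equation}\label{refl}
\begin{split}
d_\lambda(t)={}&\int_0^\infty\big[\G(s-t)-\G(s+t)\big]\big[f(\lambda-s)-f(\lambda+s)\big]ds\\
&+\int_0^\infty\big[\G(-s)-\G(s)\big]\big[f(\lambda+|t-s|)-f(\lambda+t+s)\big]ds.
\end{split}
\end{equation}
The first kernel is positive, since $\G(s-t)\geq\G(|s-t|)>\G(s+t)$. The second is nonnegative. The two points in the second line are symmetric about $\lambda+\max\{s,t\}$.

Write $d^-=\max\{-d,0\}$, and define
\begin{equation*}
N_\lambda:=\sup\{d_\mu^-(t,\theta):\mu\geq\lambda,\ t>0,\ \theta\in S_+\},\qquad V(s):=pe^{-as}\max_\theta\psi^{p-1}(s,\theta).
\end{equation*}
Then $N_\lambda<\infty$, and $V(s)\to0$ as $s\to+\infty$. For $s_1<s_2$ we have $f(s_1)-f(s_2)\geq-V(s_2)\big(\psi(s_1)-\psi(s_2)\big)^-$. So \eqref{refl} gives, for $\mu\geq\lambda$,
\begin{equation}\label{neg}
d_\mu^-(t)\leq N_\lambda\Big[\int_{E}\G(s-t)V(\mu+s)+\int_{E'}\G(-s)V(\mu+t+s)\Big].
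\end{equation}
Here $E$ is the set of $(s,\theta')$ where $d_\mu(s)<0$, and $E'$ is the set where $d_{\mu+\max\{s,t\}}(\min\{s,t\})<0$. Since $\G\leq C(\cosh\tau-\theta\cdot\theta')^{-\nu}$, the kernel is bounded in $L^1\cap L^q$ of the cylinder for some $q>1$, uniformly in $\theta$.

\emph{Step 1.} For large $\lambda$ the bracket in \eqref{neg} is at most $\frac12$. Hence $N_\lambda=0$.

\emph{Step 2.} Suppose that $\lambda_0:=\inf\{\lambda:N_\lambda=0\}$ is finite. Then $N_{\lambda_0}=0$, so both integrands in \eqref{refl} are nonnegative for $\lambda=\lambda_0$. If $a>0$, the first integral is positive. If $0<k<m$, the second is positive, since otherwise $f(\lambda_0+\cdot)$ would be $2t$-periodic. Thus $d_{\lambda_0}>0$ on $(0,\infty)\times S_+$.

Let $\lambda\uparrow\lambda_0$. In \eqref{neg} we need only consider $\mu\in[\lambda,\lambda_0]$. Then $E'\subset\{s<\lambda_0-\lambda\}$. For every fixed $L$, the measure of $E\cap\{s<L\}$ tends to zero uniformly in $\mu$, by continuity. On $\{s\geq L\}$ the factor $V$ is small if $L$ is large. So the bracket is again at most $\frac12$ for $\lambda$ close to $\lambda_0$. This gives $N_\lambda=0$, a contradiction. Therefore $\lambda_0=-\infty$.
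\end{proof}

We can now prove Theorem \ref{ThmL} for $\N=\N_k^*$, which includes $\N_0$. Let $u\not\equiv0$ be a bounded solution, and put $t=-\log|x|$ and $\psi=|x|^\nu u$. By Lemma \ref{repr}, $\psi$ satisfies the equation of Lemma \ref{mono} with $\theta$ and $\theta'$ exchanged and with $a=n-\nu(p+1)>0$. Also $\psi\leq Ce^{-\nu t}$. Hence $r^\nu u(re_n)$ is positive and nondecreasing in $r$. This contradicts \eqref{interior}, because $\alpha>\nu$.

\subsection{Rellich identity and nonexistence for $1\leq k\leq\frac m2$}
Let $\N=\N_k$ with $1\leq k\leq\frac m2$, and let $u$ be a bounded solution. Put
\begin{equation*}
I(R):=\int_{|x'|<R}u^{p+1}(x',0)\,dx',\qquad J(R):=\int_{B_R^+}u^{p+1},\qquad\kappa:=\alpha(p+1)-n>0.
\end{equation*}

\emph{Step 1. The boundary values control $u$.} By \eqref{interior}, $u$ solves $(-\Delta)^mu=Vu$ in $B_{x_n/2}(x)$ with $|V|\leq Cx_n^{-2m}$. So $u(x)$ is at most $C$ times the mean of $u$ over this ball. That mean is at most $C$ times the mean of the even extension of $u$ over $B_{2x_n}((x',0))$. The even extension is superharmonic by Lemma \ref{repr}, and therefore
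\begin{equation}\label{trace}
u(x',x_n)\leq Cu(x',0).
\end{equation}
Using \eqref{trace} for $x_n<\eta R$ and \eqref{interior} for $x_n\geq\eta R$, we get, for every $\eta>0$,
\begin{equation}\label{JI}
J(4R)\leq C\eta R\,I(4R)+C_\eta R^{-\kappa}.
\end{equation}

\emph{Step 2. The identity.} Multiply $-\Delta u_i=u_{i+1}$ by $\partial_nu_{m-1-i}$ and sum over $0\leq i<m$. This gives
\begin{equation*}
\operatorname{div}\sum_{i=0}^{m-1}\partial_nu_{m-1-i}\nabla u_i=\partial_n\Big[\frac12\sum_{i=0}^{m-1}\nabla u_i\cdot\nabla u_{m-1-i}-\frac12\sum_{i=1}^{m-1}u_iu_{m-i}-\frac{u^{p+1}}{p+1}\Big].
\end{equation*}
Integrate against a cutoff $\chi\geq0$ that equals $1$ on $B_R$, is supported in $B_{2R}$, and has $|\nabla\chi|\leq C/R$. The boundary term is the integral of $\chi$ times
\begin{equation*}
\frac12\sum_{i=0}^{m-1}\big(\partial_nu_i\,\partial_nu_{m-1-i}-\nabla'u_i\cdot\nabla'u_{m-1-i}\big)+\frac12\sum_{i=1}^{m-1}u_iu_{m-i}+\frac{u^{p+1}}{p+1}.
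\end{equation*}
Since $k\leq\frac m2$, at least one of $u_i$ and $u_{m-1-i}$ vanishes on the boundary. So the tangential terms are zero. The other terms are nonnegative, because $u_i\geq0$ and $\partial_nu_i\geq0$ on the boundary. Hence
\begin{equation}\label{Rel}
I(R)\leq\frac CR\int_{B_{2R}^+}\sum_{j=0}^{2m}|D^ju|\,|D^{2m-j}u|.
\end{equation}

\emph{Step 3. Feedback.} Take first $R=1$, and put $q=\frac{p+1}{p}$ and $A=1+\|u\|_{L^{p+1}(B_4^+)}$. The local $L^q$ estimate gives $\|u\|_{W^{2m,q}(B_2^+)}\leq CA^p$. By the Gagliardo-Nirenberg inequality,
\begin{equation*}
\|D^ju\|_{L^{q_j}(B_2^+)}\leq CA^{p\frac j{2m}+1-\frac{j}{2m}},\qquad\frac1{q_j}=\frac{j}{2mq}+\frac{2m-j}{2m(p+1)}.
\end{equation*}
The exponents $q_j$ and $q_{2m-j}$ are conjugate. So the integral in \eqref{Rel} is at most $CA^{p+1}$. By scaling, for general $R$ it is at most $C(J(4R)+R^{-\kappa})$.

Combining this with \eqref{JI} and fixing $\eta$ small, we obtain
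\begin{equation*}
I(R)\leq4^{-n}I(4R)+CR^{-1-\kappa}.
\end{equation*}
Since $u$ is bounded, $I(R)\leq CR^{n-1}$, and iteration gives $I(R)\leq CR^{-1-\kappa}$. As $I$ is nondecreasing, $I\equiv0$. By \eqref{trace}, $u\equiv0$. The proof of Theorem \ref{ThmL} is complete.

\section{Proofs of Theorems \ref{ThmE} and \ref{ThmF}}

In this section $\N=\N_k$ with $\frac m2<k<m$, so $m\geq3$. A function is called \emph{axial} if it depends only on $|x'|$ and $x_n$.

Let $\B:=B_1(e_n)$, which touches $\partial\Hp$ at the origin, and let $\mathbf G:=(1-\Delta_N)^{-k}(1-\Delta_D)^{k-m}$ be the solution operator of \eqref{BVP} in $\B$. The kernel of each factor is positive and bounded by $C|x-y|^{2-n}$. Hence there is $C_0$ such that the kernels of $\mathbf G$ and $G$ are both bounded by $C_0|x-y|^{-2\nu}$.

Fix $\gamma:=\frac32\nu$, and fix $p_0\in(1,p_c)$ such that $\alpha<\gamma$ for $p\geq p_0$. From now on $p_0\leq p\leq p_c$. Then $\nu\leq\alpha<\gamma<2\nu$ and $n-\alpha p=2\nu-\alpha>0$.

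\subsection{Universal estimates}

\begin{lem}\label{univ}
\emph{(a)} Let $v$ be an axial solution of \eqref{PDE} in $\Hc\setminus\{0\}$. Then $v(x)\leq C|x'|^{-\alpha}$, with $C$ independent of $v$ and of $p\in[p_0,p_c]$.

\emph{(b)} Let $p<p_c$, and let $u$ be an axial solution of \eqref{BVP} in $\B$ with $|h|\leq A|x|^{-\alpha p}$. Then $u(x)\leq C(p,A)|x|^{-\alpha}$ for $|x|\leq1$.
\end{lem}
\begin{proof}
A nontrivial bounded solution in $\R^n$ cannot be independent of $n-2$ variables, and one in $\Hp$ cannot be independent of $n-2$ tangential variables. Indeed, by \eqref{bounds} and $2\nu+1\leq n-2$, the integrals in Lemma \ref{repr} and \eqref{IE} would diverge.

If (a) fails, we blow up with $F=\{x'=0\}$. The scale is much smaller than the distance to the axis. So the limit is independent of $n-2$ horizontal variables, which is impossible.

If (b) fails, we blow up with $F=\overline\B\cap(\{0\}\cup\{|x|\geq\frac32\})$. The term $h$ and the lower order terms disappear in the limit. A limit in $\R^n$ is excluded by \cite{WX}. A limit in a half-space comes from points $x$ near $\partial\B$, where $|x'|\geq c|x|$. It is therefore independent of $n-2$ tangential variables, which is again impossible.
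\end{proof}

We have $\int_{\R^n}|x-y|^{-2\nu}|y|^{-2m-\gamma}dy=c_\gamma|x|^{-\gamma}$. Fix $\delta\in(0,1)$ with $C_0c_\gamma\delta^{p_0-1}\leq\frac12$.

\begin{lem}\label{tail}
Let $D\subset\R^n\setminus\{0\}$. Suppose that $0\leq u\leq\delta|x|^{-\alpha}$ on $D$, that $\sup_D|x|^\gamma u<\infty$, and that
\begin{equation*}
u(x)\leq A|x|^{-\gamma}+C_0\int_D|x-y|^{-2\nu}u^p(y)\,dy\qquad\text{on }D.
\end{equation*}
Then $u\leq2A|x|^{-\gamma}$ on $D$.
\end{lem}
\begin{proof}
Let $S=\sup_D|x|^\gamma u$. Then $u^p\leq\delta^{p-1}S|y|^{-2m-\gamma}$ on $D$, so $S\leq A+\frac12S$.
\end{proof}

\subsection{Nonexistence of fast decaying solutions for $p=p_c$}

\begin{lem}\label{critical}
Let $p=p_c$. There is no positive solution $v\in C(\Hc\setminus\{0\})$ of \eqref{IE} with $v\leq C|x'|^{-\nu}$ and $v=O(|x|^{-\gamma})$ as $|x|\to\infty$.
\end{lem}
\begin{proof}
Suppose $v$ is such a solution. Put $t=\log|x|$ and $\psi=|x|^\nu v$. Lemma \ref{mono} applies with $a=0$, so $\psi$ is nonincreasing in $t$. For $\theta\in S_+\setminus\{e_n\}$, the limit $\psi_*(\theta):=\lim_{t\to-\infty}\psi(t,\theta)$ is finite. By monotone convergence,
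\begin{equation*}
\pi_\theta(\tau):=\frac1{\psi_*(\theta)}\int_{S_+}\G(\tau,\theta,\theta')\psi_*^p(\theta')\,d\theta'
\end{equation*}
is a probability density on $\R$.

By \eqref{bounds}, $\G\geq c\,\theta_n'$ on bounded $\tau$-intervals, and $\G\leq Ce^{-\nu|\tau|}\theta_n'$ for $|\tau|\geq1$. Hence $\int\theta'_n\psi_*^p\,d\theta'<\infty$ and $\psi_*\geq c>0$. It also follows that
\begin{equation}\label{tight}
\int_{|\tau|>L}\pi_\theta(\tau)\,d\tau\leq C_1e^{-\nu L}\qquad\text{for all }L\geq1\text{ and all }\theta.
\end{equation}

Define
\begin{equation*}
D(t):=\inf_\theta\Big(1-\frac{\psi(t,\theta)}{\psi_*(\theta)}\Big),\qquad\Xi(t):=1-(1-D(t))^p.
\end{equation*}
Both functions are nondecreasing, with limit $0$ at $-\infty$ and limit $1$ at $+\infty$. Subtracting the equations for $\psi_*$ and $\psi$ gives
\begin{equation}\label{gap}
1-\frac{\psi(t,\theta)}{\psi_*(\theta)}\geq\int_\R\Xi(t-\tau)\pi_\theta(\tau)\,d\tau\geq\int_\R\frac{\Xi(t-\tau)+\Xi(t+\tau)}2\,\pi_\theta(\tau)\,d\tau.
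\end{equation}
The second inequality holds because $\pi_\theta(-\tau)\geq\pi_\theta(\tau)$ for $\tau>0$, by \eqref{drift}.

We note that $D(t)>0$ for every $t$. Indeed, the left side of \eqref{gap} is at least $\frac12$ where $\psi_*(\theta)\geq2\max\psi(t,\cdot)$. At the other points $\psi_*$ is bounded, so $\pi_\theta$ has a uniform positive lower bound on bounded intervals, and \eqref{gap} applies.

Fix $1<p'<p$. Choose $L$ large and then $\xi>0$ small, so that $\xi L<\frac\pi2$ and
\begin{equation*}
q:=p'(1-C_1e^{-\nu L})\cos(\xi L)>1.
\end{equation*}
Let $T=(t_0-\frac\pi{2\xi},t_0+\frac\pi{2\xi})$, with $t_0$ so negative that $\Xi\geq p'D$ within distance $L$ of $T$. Let $\varphi(t)=\cos(\xi(t-t_0))$ on $T$ and $\varphi=0$ elsewhere. For $t\in T$ and $|\tau|\leq L$,
\begin{equation*}
\varphi(t-\tau)+\varphi(t+\tau)\geq2\cos(\xi L)\,\varphi(t).
\end{equation*}
The number $c:=\inf_TD/\varphi$ is positive and finite. By \eqref{tight} and \eqref{gap}, $D\geq qc\varphi$ on $T$. This contradicts the definition of $c$.
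\end{proof}

\subsection{Blowing-up analysis as $p\uparrow p_c$}
The following proposition is the key step.

\begin{prop}\label{key}
There is $p_*\in[p_0,p_c)$ such that, for $p_*<p<p_c$, no axial function $v$ solves \eqref{PDE} and \eqref{IE} in $\Hc\setminus\{0\}$ and satisfies
\begin{equation}\label{norm}
\sup_{|x|\geq1}|x|^\alpha v=\max_{|x|=1}v=\delta,\qquad\sup_{|x|\geq1}|x|^\gamma v<\infty.
\end{equation}
\end{prop}
\begin{proof}
Suppose that $v_j$ are such solutions with exponents $p_j\uparrow p_c$. Write $\alpha_j=\frac{2m}{p_j-1}$, $f_j=v_j^{p_j}$ and
\begin{equation*}
\e_j:=\int_{\Hp}\frac{y_nf_j(y)}{(1+|y|)^{2\nu+1}}\,dy.
\end{equation*}
By \eqref{bounds}, $0<\e_j\leq Cv_j(e_1)\leq C$. After passing to a subsequence, $\e_j$ converges, and $f_j/\e_j$ converges weakly to a Radon measure $\mathfrak m$ on $\Hp$. Let $\mathcal A$ be the countable set of atoms of $\mathfrak m$.

\emph{Step 1. Estimates where $v_j$ is bounded.} By \eqref{bounds} and $2\nu+1<n$, we have $\|v_j\|_{L^1(K)}\leq C_K\e_j$ for every compact $K\subset\Hc$. Local estimates for the linear equation $(-\Delta)^mv=v_j^{p_j-1}v$ then give
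\begin{equation}\label{Har}
v_j\leq C\e_j\quad\text{on each compact }K\subset\Hc\setminus\{0\}\text{ near which }(v_j)\text{ is bounded.}
\end{equation}
This applies to $\{2\leq|x|\leq4\}$. For $|x|\geq4$, the contribution of $B_2^+$ to \eqref{IE} is at most $C\e_j|x|^{-2\nu-1}$. So Lemma \ref{tail} yields
\begin{equation}\label{far}
v_j\leq C\e_j|x|^{-\gamma}\qquad\text{for }|x|\geq2.
\end{equation}

\emph{Step 2. The sequence $(v_j)$ is locally bounded in $\Hc\setminus(\{0\}\cup\mathcal A)$.} By Lemma \ref{univ}(a), only points $z\in\Hp$ need to be considered. We follow the moving spheres proof of Harnack type inequalities; see \cite{LZ,Li,JLX}.

Suppose that $\mathfrak m(\{z\})=0$ and that $(v_j)$ is unbounded in every neighborhood of $z$. Blowing up along a subsequence, we find $x_j\to z$ and $\mu_j\to0$ such that $\mu_j^{\alpha_j}v_j(x_j+\mu_j\,\cdot)$ converges locally uniformly to a positive solution $w$ in $\R^n$ with exponent $p_c$. The integral of $f_j$ over $B_{\mu_j}(x_j)$ is at least $c\mu_j^{2\nu-\alpha_j}$. Since $z$ is not an atom,
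\begin{equation}\label{small}
\mu_j^{2\nu-\alpha_j}=o(\e_j).
\end{equation}

Write $v_j=\Gamma*(f_j\mathbf 1_{B_\rho(x_j)})+h_j$, where
\begin{equation*}
h_j(x)=\int_{B_\rho(x_j)}H(x,y)f_j(y)\,dy+\int_{\Hp\setminus B_\rho(x_j)}G(x,y)f_j(y)\,dy.
\end{equation*}
By \eqref{bounds}, $h_j\geq c\e_j-C\int_{B_\rho(x_j)}f_j$ in $B_\rho(x_j)$, with constants independent of small $\rho$. We can therefore fix $\rho$ so that, for large $j$,
\begin{equation*}
h_j\geq c\e_j\ \text{ in }B_\rho(x_j),\qquad|\nabla h_j|\leq C\e_j\ \text{ in }B_{\rho/2}(x_j).
\end{equation*}

For the rest of this step we place the origin at $x_j$. For a function $g$, let $g^\lambda(y)=(\lambda/|y|)^{2\nu}g(\lambda^2y/|y|^2)$. There is $\rho'<\rho/4$, independent of $j$, such that $\partial_r(r^\nu h_j)\geq c\e_jr^{\nu-1}$ in $B_{\rho'}$. Integration along rays gives
\begin{equation}\label{hgain}
h_j-h_j^\lambda\geq c\e_j\big(1-(\lambda/|y|)^{2\nu}\big)\qquad\text{in }A_\lambda:=\{\lambda<|y|<\rho'\}.
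\end{equation}
The kernel $K_\lambda(\cdot,\xi):=\Gamma(\cdot-\xi)-\big(\Gamma(\cdot-\xi)\big)^\lambda$ is positive when both variables lie outside $\overline{B_\lambda}$. Since $p_j\leq p_c$, the usual change of variables gives, for $y\in A_\lambda$,
\begin{equation*}
(v_j-v_j^\lambda)(y)\geq\int_{|\xi|>\lambda}K_\lambda(y,\xi)\big[v_j^{p_j}\mathbf 1_{B_\rho}-(v_j^\lambda)^{p_j}\big]d\xi+(h_j-h_j^\lambda)(y).
\end{equation*}

Fix $\Lambda>0$, and let $\lambda\leq\Lambda\mu_j$. By \eqref{small},
\begin{equation*}
v_j^\lambda(\xi)\leq C\mu_j^{2\nu-\alpha_j}|\xi|^{-2\nu}=o(\e_j)|\xi|^{-2\nu}.
\end{equation*}
So the integrand is nonnegative for $\rho'\leq|\xi|<\rho$, where $v_j\geq h_j\geq c\e_j$. For $|\xi|\geq\rho$ and $y\in A_\lambda$, integration along rays gives $K_\lambda(y,\xi)\leq C(1-(\lambda/|y|)^{2\nu})|\xi|^{-2\nu}$. This part of the integral is thus absorbed by \eqref{hgain}. For large $j$ and all $\lambda\leq\Lambda\mu_j$, we conclude that
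\begin{equation}\label{ms}
v_j-v_j^\lambda>\int_{A_\lambda}K_\lambda(\cdot,\xi)\big[v_j^{p_j}-(v_j^\lambda)^{p_j}\big]d\xi\qquad\text{in }A_\lambda.
\end{equation}

Fix such a $j$. Since $v_j$ is positive and $C^1$, we have $v_j\geq v_j^\lambda$ in $A_\lambda$ for small $\lambda$. If this inequality holds for some $\lambda_0<\Lambda\mu_j$, it is strict by \eqref{ms}. So the measure of $E_\lambda:=A_\lambda\cap\{v_j<v_j^\lambda\}$ tends to zero as $\lambda\downarrow\lambda_0$. By \eqref{ms},
\begin{equation*}
\sup_{E_\lambda}(v_j^\lambda-v_j)\leq C_j|E_\lambda|^{2m/n}\sup_{E_\lambda}(v_j^\lambda-v_j),
\end{equation*}
and hence $E_\lambda=\emptyset$ for $\lambda$ close to $\lambda_0$. The inequality therefore persists up to $\lambda=\Lambda\mu_j$.

Letting $j\to\infty$, we get $w\geq w^\Lambda$ outside $B_\Lambda$. Thus $\liminf_{|y|\to\infty}|y|^{2\nu}w(y)\geq\Lambda^{2\nu}w(0)$ for every $\Lambda$. This contradicts the classification in \cite{WX}.

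\emph{Step 3. The case $\lim\e_j>0$.} If $z\in\mathcal A$, then $z$ lies on the axis by Lemma \ref{univ}(a), and $\liminf_jv_j(z+se_1)\geq cs^{-2\nu}$ for small $s>0$. This is incompatible with Lemma \ref{univ}(a). So $\mathcal A=\emptyset$.

By Step 2 and elliptic estimates, a subsequence of $v_j$ converges locally uniformly in $\Hc\setminus\{0\}$ to a function $v$ with $\max_{|x|=1}v=\delta$. By \eqref{bounds} and Lemma \ref{univ}(a),
\begin{equation*}
\int_{B_r^+}y_nf_j\,dy\leq Cr^{2\nu+1}v_j(re_1)\leq Cr^{2\nu+1-\alpha_j}.
\end{equation*}
Together with \eqref{far}, this allows us to pass to the limit in \eqref{IE}. The function $v$ contradicts Lemma \ref{critical}.

\emph{Step 4. The case $\lim\e_j=0$.} We must have $e_n\in\mathcal A$. Otherwise $(v_j)$ would be bounded near the closed unit hemisphere, and \eqref{Har} would give $\delta\leq C\e_j$.

By Lemma \ref{Green}(c), we can choose a small $r>0$ such that $(1-r)e_n\notin\mathcal A$ and
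\begin{equation*}
\partial_{x_n}H\leq-c\quad\text{on }B\times B,\qquad B:=B_r(e_n).
\end{equation*}
Choose $r_1>r$ so close to $r$ that $(v_j)$ is bounded near the segment from $(1-r_1)e_n$ to $(1-r)e_n$. Put $E:=B^+_{1-r_1}$. By Lemma \ref{univ}(a), \eqref{norm}, \eqref{Har} and \eqref{far},
\begin{equation}\label{outside}
v_j\leq C\e_j(1+|x|)^{-\gamma}\qquad\text{in }\Hp\setminus(B\cup E).
\end{equation}
Also $c\e_j\leq\int_Bf_j\leq C\e_j$, and \eqref{Har} shows that $\int_B|x'|f_j=o(\e_j)$.

We compute $\int_Bf_j\,\partial_nv_j$ in two ways. It is the integral over $B$ of $\partial_n(v_j^{p_j+1})/(p_j+1)$. By \eqref{outside}, it is therefore $O(\e_j^{p_j+1})=o(\e_j^2)$.

On the other hand, we may insert \eqref{IE}. The points $y\notin B\cup E$ contribute $O(\e_j^{p_j+1})$, by \eqref{bounds} and \eqref{outside}. The kernel $\partial_n\Gamma(x-y)$ is odd, so it contributes nothing on $B\times B$. Hence
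\begin{equation}\label{force}
\int_B\int_B\partial_{x_n}H\,f_j(x)f_j(y)\,dy\,dx+\int_B\int_E\partial_{x_n}G\,f_j(x)f_j(y)\,dy\,dx=o(\e_j^2).
\end{equation}
The first term is at most $-c\e_j^2$.

For $x\in B$ and $y\in E$ we have $|x|>|y|$. So $x\cdot\nabla_xG\leq0$, by Lemma \ref{Green}(a). With \eqref{bounds}, this gives
\begin{equation*}
\partial_{x_n}G\leq\frac{|x'|}{x_n}|\nabla_xG|\leq C|x'|\,y_n.
\end{equation*}
Thus the second term in \eqref{force} is at most $C\e_j\int_B|x'|f_j=o(\e_j^2)$. This is a contradiction, and the proposition is proved.
\end{proof}

\subsection{Construction of unbounded families of solutions}
We use the following fixed point theorem of Leray-Schauder type, in the form stated in \cite[Theorem 4.1]{DPQ}.

\begin{thm}\label{LS}
Let $P$ be a closed cone in a Banach space, let $U\subset P$ be bounded and relatively open, and let $T:\overline U\to P$ be compact. Assume that $\{u\in P:\|u\|\leq\rho_0\}\subset U$ for some $\rho_0>0$, and that

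\emph{i)} $u\neq\lambda Tu$ whenever $\|u\|=\rho_0$ and $0\leq\lambda<1$;

\emph{ii)} there is $e\in P\setminus\{0\}$ with $u-Tu\neq te$ for all $u\in\partial U$ and $t\geq0$.

\noindent Then $T$ has a nonzero fixed point in $\overline U$.
\end{thm}

Fix $p\in(p_*,p_c)$. Constants may now depend on $p$. Take an axial function $0\leq\phi_1\in C_c^\infty(B_{1/4}(e_n))$ with $\phi_1\not\equiv0$. For $0<\sigma<\frac12$ put $\phi_\sigma(x)=\sigma^{-\alpha p}\phi_1(x/\sigma)$. We consider nonnegative axial solutions $u\in C(\overline\B)$ of
\begin{equation}\label{branch}
u=\mathbf G(u^p+t\phi_\sigma),\qquad t\geq0.
\end{equation}
These are classical solutions of \eqref{BVP} with $h=t\phi_\sigma$. For $r>0$ define
\begin{equation*}
S_r(u):=\max\{|x|^\alpha u(x):x\in\overline\B,\ |x|\geq r\}.
\end{equation*}

\emph{Step 1. Estimates independent of $\sigma$.} Let $\zeta\in C_c^\infty(B_{1/2}(e_n))$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ on $B_{1/4}(e_n)$. Test the equation with $\zeta_\sigma^N$, where $\zeta_\sigma=\zeta(\cdot/\sigma)$ and $N$ is a large integer. By Young's inequality,
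\begin{equation*}
\int u^p\zeta_\sigma^N+t\int\phi_\sigma\leq C\sigma^{-2m}\int u\,\zeta_\sigma^{N-2m}\leq\int u^p\zeta_\sigma^N+C\sigma^{n-\alpha p}.
\end{equation*}
Hence
\begin{equation}\label{tbound}
t\leq C,\qquad t\phi_\sigma\leq C|x|^{-\alpha p}.
\end{equation}

Now suppose that $S_r(u)\leq\delta$ for some $r\leq1$, and that $2\sigma\leq r$ or $t=0$. By Lemma \ref{univ}(b), $u\leq C|x|^{-\alpha}$ in all of $\B$. The bounds on the factors of $\mathbf G$ then give
\begin{equation}\label{ui}
0\leq(1-\Delta)^iu\leq C|x|^{-\alpha-2i}\quad\text{in }\B,\qquad0\leq i\leq m.
\end{equation}
The integral of $u^p+t\phi_\sigma$ over $\B\cap B_r$ is at most $Cr^{2\nu-\alpha}$. So Lemma \ref{tail}, with $D=\B\setminus B_r$, yields
\begin{equation}\label{decay}
|x|^\alpha u(x)\leq C(r/|x|)^{\gamma-\alpha}\qquad\text{for }|x|\geq r.
\end{equation}

\emph{Step 2. Solutions cannot spread.} We claim that there is a small $\rho>0$ such that, for $\sigma=\rho^2$:
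\begin{itemize}
\item[(A)] no solution of \eqref{branch} has $S_\rho(u)=\delta$;
\item[(B)] no nonzero solution of \eqref{branch} with $t=0$ has $S_\rho(u)\leq\delta$.
\end{itemize}

Suppose not. Then there are $\rho_j\to0$ and solutions $u^{(j)}$ that violate (A) or (B). The set where $|x|^\alpha u^{(j)}\geq\delta$ is not empty. In case (B) this follows from \eqref{decay} with $r\to0$. Let $r_j$ be the largest value of $|x|$ on this set. By \eqref{decay}, $r_j\leq C\rho_j\to0$. In case (A) we also have $r_j\geq\rho_j\gg\sigma$, and in case (B) there is no source.

The functions $r_j^\alpha u^{(j)}(r_jx)$ are defined on the balls $r_j^{-1}\B$, which exhaust $\Hp$. By \eqref{ui} and elliptic estimates, a subsequence converges locally in $C^{2m}$, up to the boundary and away from the origin. The limit $v$ is an axial solution of \eqref{PDE} in $\Hc\setminus\{0\}$. It satisfies \eqref{norm}, by the choice of $r_j$ and \eqref{decay} with $r=r_j$.

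By \eqref{ui}, the functions $v_i=(-\Delta)^iv$ satisfy $0\leq v_i\leq C|x|^{-\alpha-2i}$. For $i<m$, the even or odd extension of $v_i-G_iv_{i+1}$ is harmonic in $\R^n\setminus\{0\}$ and is $O(|x|^{-\alpha-2i})$. Since $0<\alpha+2i<n-2$, it vanishes. Thus $v$ solves \eqref{IE}, which contradicts Proposition \ref{key}. This proves the claim.

\emph{Step 3. Proof of Theorem \ref{ThmF}.} Fix $\rho$ and $\sigma$ as in Step 2, and put $\phi=\phi_\sigma$. Let $P$ be the cone of nonnegative axial functions in $C(\overline\B)$. Let $Tu=\mathbf G(u^p)$ and, for $M>1$,
\begin{equation*}
U_M:=\{u\in P:\|u\|_{L^\infty}<M,\ S_\rho(u)<\delta\}.
\end{equation*}
The map $T$ is compact, and $\|Tu\|_{L^\infty}\leq C\|u\|_{L^\infty}^p$. So condition i) of Theorem \ref{LS} holds for small $\rho_0$.

By (B), $T$ has no nonzero fixed point in $\overline{U_M}$. Therefore condition ii) fails for $e=\mathbf G\phi$, and \eqref{branch} has a solution $u^M\in\partial U_M$. By (A), $S_\rho(u^M)<\delta$. Hence $\|u^M\|_{L^\infty}=M$. The corresponding values of $t$ are bounded by \eqref{tbound}, and $u^M>0$ in $\B$ by the maximum principle. Since $M$ is arbitrary, Theorem \ref{ThmF} follows.

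\emph{Step 4. Proof of Theorem \ref{ThmE}.} Put $\mu=M^{-1/\alpha}$ and $w^M(x)=\mu^\alpha u^M(\mu x)$. By \eqref{ui},
\begin{equation*}
w^M\leq\min\{1,C|x|^{-\alpha}\},\qquad\max w^M=1.
\end{equation*}
So the maximum points of $w^M$ stay in a bounded set. As $M\to\infty$, the source and the lower order terms vanish. A subsequence converges to an axial solution $u$ of \eqref{PDE} with $\max u=1$ and $u\leq C(1+|x|)^{-\alpha}$. By Lemma \ref{repr} and \eqref{bounds}, $u>0$ in $\Hc$ and $(-\Delta)^iu>0$ in $\Hp$ for $1\leq i\leq m$. This proves Theorem \ref{ThmE}.

\section{Proof of Theorem \ref{ThmA}}

The argument is that of \cite{GS1}. Suppose that there are solutions of \eqref{BVP} with $\|h\|_{L^\infty}\leq A$ whose maxima $M_j$, attained at points $x_j$, tend to infinity. Put $\mu_j=M_j^{-1/\alpha}$, divide the solutions by $M_j$, and rescale them by $\mu_j$ about $x_j$. The rescaled sources and lower order terms tend to zero. By the local $W^{2m,q}$ estimates, a subsequence converges to a nonnegative solution of $(-\Delta)^mu=u^p$ with maximum $1$. It is classical by the Schauder estimates.

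If $\dist(x_j,\partial\Omega)/\mu_j\to\infty$, the limit is defined in $\R^n$, which contradicts \cite{WX}. Otherwise, along a subsequence and after a rigid motion, it solves \eqref{PDE}. This contradicts Theorem \ref{ThmL}, and the a priori estimate follows.

For the existence, let $\mathbf G$ be the solution operator of the linear problem in \eqref{BVP}. It is compact on $C(\overline\Omega)$ and preserves positivity. Let $P$ be the cone of nonnegative functions, let $Tu=\mathbf G(u^p)$, and fix $0\leq\phi\in C_c^\infty(\Omega)$ with $\phi\not\equiv0$. The test function argument that gave \eqref{tbound} shows that $t\leq C$ whenever $u-Tu=t\mathbf G\phi$ with $u\in P$ and $t\geq0$. By the a priori estimate, all such $u$ lie in a bounded set. So Theorem \ref{LS} applies with $U$ a large ball in $P$. The resulting nonzero fixed point is a positive solution of \eqref{BVP} with $h=0$. This proves Theorem \ref{ThmA}.

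\end{document}
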